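\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\bE}{\bm{E}}
\newcommand{\be}{\bm{e}}
\newcommand{\cH}{\mathcal{H}^R}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator*{\avg}{avg}

\title{\textbf{A Safe BET: A Short Proof of Minimaxity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Zhang (2019) that the maximal binary expansion test (Max BET) of independence is minimax in sample size over a class of spiky alternatives. We give a short, self-contained proof. The lower bound comes from one explicit family of copulas, in which a random checkerboard supplies the distance from independence and a single faint interaction supplies the spike. Every member of the family lies in the class. The two components are orthogonal, so the second moment of the likelihood ratio is bounded by a product of two elementary averages. The resulting bounds are nonasymptotic. The same family also identifies the sharp constant in the sample size, and the Max BET attains it.
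\end{abstract}

\section{Introduction}\label{sec:intro}
How many observations it takes to detect dependence is a basic question in nonparametric statistics. Zhang (2019) answered it for a class of alternatives defined through binary expansions. In this paper we give an elementary proof of that answer, which is Theorem~4.4 of his paper.

As in that theorem, the marginal distributions are known, so we observe $n$ i.i.d.\ copies of a pair $(U,V)$ with uniform marginals on $[0,1]$. Fix depths $d_1,d_2\ge2$, put $d=d_1+d_2$, and code the leading binary digits of $U$ and $V$ as signs:
\[
Z=(\dot A_1,\ldots,\dot A_{d_1},\dot B_1,\ldots,\dot B_{d_2})\in\{-1,1\}^d .
\]
Under independence $Z$ has the uniform distribution $\Pb_0$, with expectation $\Eb_0$. Under any alternative the $\dot A$'s are still jointly uniform, and so are the $\dot B$'s. An \emph{interaction} $W$ is the product of a subset of the coordinates of $Z$. It is a \emph{cross interaction} if it contains both an $\dot A$ and a $\dot B$. For a distribution $\Pb$ of $Z$, let $\bE$ be the vector of the $2^d$ means $E_W=\Eb_{\Pb}[W]$, and let $\be=(1,0,\ldots,0)^T$ be its value under $\Pb_0$. For $0<\delta<1/2$, Zhang's class $\cH$ consists of the distributions $\Pb$ with uniform marginals such that
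\begin{equation}\label{eq:class}
TV(\Pb,\Pb_0)\ge\delta
\quad\text{and}\quad
\|\bE-\be\|_\infty\ge r\,\|\bE-\be\|_2,
\qquad\text{where } r=\sqrt d\,2^{-d/4}.
\end{equation}
Here $TV$ is the total variation distance. We call the second requirement the \emph{spike condition}. The theorem says that a sample size of order $2^{d/2}/\delta^2$ is sufficient for the Max BET, and necessary for any test, to have reliable power over $\cH$.

The closest earlier work falls into three groups.

(a) Binary expansion testing: The test, the class $\cH$ and the theorem are due to Zhang (2019). Lee, Zhang and Kosorok (2019) and Zhang, Zhang, Zhao and Zhou (2021) extend the method. The original proof is in a supplementary file that we were unable to consult, so we cannot compare the two arguments step by step or rule out overlap. We know of no other proof.

(b) Dense perturbations: Paninski (2008) proved the square-root lower bound for testing uniformity by perturbing pairs of cells with random signs. Acharya, Daskalakis and Kamath (2015) and Diakonikolas and Kane (2016) give corresponding bounds for independence. Our checkerboard is Paninski's construction with $2\times2$ blocks in place of pairs. We analyze it by Ingster's second moment method (Ingster and Suslina, 2003).

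(c) Sparse signals: Hiding a signal at a random location, and truncating the likelihood ratio to obtain a sharp constant, are standard devices. See Ingster and Suslina (2003), Arias-Castro, Cand\`es and Plan (2011), and, for multinomial data, Bhattacharya and Mukherjee (2021).

Our contribution is to add a perturbation of type (c) to one of type (b) in an orthogonal direction. This has three benefits:
\begin{enumerate}[(a)]
\item Each alternative in the family belongs to $\cH$ by a direct calculation, so there is no exceptional set to control. See Proposition~\ref{prop:member}.
\item The second moment takes one display, with no Poissonization, truncation or counting of overlapping supports. See Proposition~\ref{prop:moment}.
\item The family is least favorable up to the exact constant. See Theorem~\ref{thm:sharp}, which is a separate addition and is not used in proving Zhang's theorem.
\end{enumerate}

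Section~\ref{sec:motivation} explains why both components are needed. Section~\ref{sec:theory} constructs the family, Section~\ref{sec:maxbet} states the optimality results, and Section~\ref{sec:summary} concludes. Complete proofs follow in the Supplementary Materials. The only probability inequalities they use beyond Cauchy--Schwarz are Chebyshev's inequality and the bound of Hoeffding (1963) for a sum $S$ of $n$ independent fair signs,
\begin{equation}\label{eq:hoeffding}
\Pb(|S|\ge s)\le 2e^{-s^2/(2n)},\qquad s\ge0 .
\end{equation}

\section{Motivation: Two Families That Fail Separately}\label{sec:motivation}
A lower bound for all alternatives at distance $\delta$ does not pass automatically to the smaller class $\cH$. The two natural attempts show what is missing.

Let $X$ be the vector $Z$ with $\dot A_{d_1}$ and $\dot B_{d_2}$ removed, and let $R=\dot A_{d_1}\dot B_{d_2}$. The $m=2^{d-2}$ values of $X$ label the $2\times2$ blocks of the contingency table, and $R$ is a checkerboard pattern inside each block. Throughout, densities are taken with respect to $\Pb_0$.

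(a) \emph{A checkerboard is hard to detect but is not spiky.} Give each block $x$ an independent fair sign $\sigma(x)$, and consider the density $1+2\delta\sigma(X)R$. Here $\|\bE-\be\|_2=2\delta$. Apart from entries that vanish identically, $\bE-\be$ has $m$ entries, each $2\delta$ times an average of $m$ independent fair signs. By \eqref{eq:hoeffding}, the spike condition holds with probability at most $2m\,e^{-mr^2/2}$, which tends to $0$.

(b) \emph{A single interaction is spiky but easy to detect.} For a cross interaction $W$, the density $1+2\delta W$ lies in $\cH$. However, the Max BET detects it from $O(d/\delta^2)$ observations.

The remedy is to let the checkerboard provide the distance, so that the spike only needs height about $2\delta r$. When $n=o(2^{d/2}/\delta^2)$, such a spike shifts a standardized sum by $o(\sqrt d)$. That is too little to stand out among roughly $2^d$ possible locations.

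\section{The Basic Theory of Spiked Checkerboards}\label{sec:theory}
\subsection{Construction of the Alternatives}
Let $\cW$ be the set of cross interactions that involve only the coordinates of $X$. Its size is
\[
K=(2^{d_1-1}-1)(2^{d_2-1}-1)\ge 2^{d-4}.
\]
Put $\eta=2\delta r/\sqrt{1-r^2}$. Since $r\to0$ as $d\to\infty$ and $\delta<1/2$, for all large $d$ we have
\begin{equation}\label{eq:large}
r^2\le 1/2\quad\text{and}\quad 2\delta+\eta\le1 .
\end{equation}

\begin{definition}
For $W\in\cW$ and $\sigma:\{-1,1\}^{d-2}\to\{-1,1\}$, the \emph{spiked checkerboard} $\Pb_{W,\sigma}$ is the distribution with density
\[
f_{W,\sigma}=1+\eta W+2\delta\,\sigma(X)R .
\]
\end{definition}

\begin{proposition}\label{prop:member}
Under \eqref{eq:large}, every $\Pb_{W,\sigma}$ is a probability distribution and belongs to $\cH$.
\end{proposition}

\subsection{The Averaged Likelihood Ratio}
We measure the sample size by
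\[
c=n\delta^2\,2^{-d/2},\qquad\text{so that}\quad n\delta^2r^2=cd\quad\text{and}\quad n^2\delta^4=4mc^2 .
\]
Writing $\avg$ for a uniform average, define
\[
L=\avg_{W,\sigma}\ \prod_{i=1}^n f_{W,\sigma}(Z_i).
\]

\begin{proposition}\label{prop:moment}
Under \eqref{eq:large}, $\ \Eb_0[L^2]\le(1+2^{4-d}e^{8cd})\,e^{32c^2}$.
\end{proposition}

The first factor comes from the spike and the second from the checkerboard. Both tend to $1$ when $d\to\infty$ and $c\to0$.

\section{The Max BET and Its Optimality}\label{sec:maxbet}
\subsection{The Minimax Rate}
There are $M=(2^{d_1}-1)(2^{d_2}-1)$ cross interactions. The symmetry statistic of a cross interaction $W$ is $S_W=\sum_{i=1}^nW(Z_i)$, which under $\Pb_0$ is a sum of $n$ independent fair signs. The Max BET at level $\alpha$ rejects when some $S_W$ has a two-sided binomial $p$-value of at most $\alpha/M$. By the union bound its size is at most $\alpha$.

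Below, a test is any measurable function $T$ of the sample with values in $[0,1]$. The following is Zhang's theorem with explicit bounds.

\begin{theorem}\label{thm:main}
Fix $0<\delta<1/2$ and $0<\alpha<1$.
\begin{enumerate}
\item For $0<\epsilon<1$, the Max BET has power at least $1-\epsilon$ against every $\Pb\in\cH$ whenever
\begin{equation}\label{eq:upper}
2\sqrt{cd}\ \ge\ \sqrt{2\log(2^{d+1}/\alpha)}+\epsilon^{-1/2}.
\end{equation}
In particular, for large $d$ it suffices that $n\ge 2^{d/2}/(2\delta^2)$.
\item Under \eqref{eq:large}, every test with $\Eb_0[T]\le\alpha$ satisfies
\begin{equation}\label{eq:lower}
\sup_{\Pb\in\cH}\Eb_{\Pb}[1-T]\ \ge\ 1-\alpha-\Big\{(1+2^{4-d}e^{8cd})\,e^{32c^2}-1\Big\}^{1/2}.
\end{equation}
In particular, if $n=o(2^{d/2}/\delta^2)$, then for every $\epsilon'>0$ and all large $d$ the minimax type II error is at least $1-\alpha-\epsilon'$.
\end{enumerate}
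\end{theorem}

We make three remarks on the statement.

(a) The original asks for some $\epsilon'<1-\alpha$, whereas part 2 allows every $\epsilon'>0$.

(b) No balance between $d_1$ and $d_2$ is required. Moreover, $\delta$ may vary with $d$ as long as it stays bounded away from $1/2$, so the factor $\delta^{-2}$ is also optimal.

(c) Part 2 covers tests that use all the digits of $(U,V)$, because $f_{W,\sigma}$ is also a copula density on $[0,1]^2$ and the likelihood ratio is unchanged.

\subsection{The Sharp Constant}
Condition \eqref{eq:upper} amounts to $c>\frac12\log2$ for large $d$. No test can improve on this constant if both error probabilities are to vanish.

\begin{theorem}\label{thm:sharp}
Fix $0<\delta<1/2$, and let $d\to\infty$ with $c\to c_0<\infty$.
\begin{enumerate}
\item If $c_0>\frac12\log2$, the Max BET at level $d^{-1/2}$ has power tending to $1$ uniformly over $\cH$.
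\item If $c_0<\frac12\log2$, every sequence of tests with $\Eb_0[T]\to0$ has $\inf_{\Pb\in\cH}\Eb_{\Pb}[T]\to0$.
\end{enumerate}
\end{theorem}

\section{Summary and Discussions}\label{sec:summary}
The two requirements in \eqref{eq:class} can be met by separate, orthogonal parts of a density. This reduces the minimax lower bound to two textbook averages. It also shows why the Bonferroni correction loses nothing at first order: the hardest alternatives hide one spike among about $2^d$ candidates, and every test must pay for that search. Like the original theorem, our results concern known marginals. We have not treated the rank-based version of the Max BET.

\section*{Supplementary Materials: Proofs}
The $2^d$ interactions form an orthonormal basis of $L^2(\Pb_0)$, since the product of two distinct ones is a nonempty product of independent fair signs. If $\Pb$ has density $f$, then $E_W=\Eb_0[fW]$, so $\bE-\be$ lists the coefficients of $f-1$ in this basis. Hence
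\begin{equation}\label{eq:parseval}
\|\bE-\be\|_2=\big(\Eb_0[(f-1)^2]\big)^{1/2}\ \ge\ \Eb_0|f-1|=2\,TV(\Pb,\Pb_0).
\end{equation}
Under $\Pb_0$, the sign $R$ is fair and independent of $X$. Therefore $\sigma(X)R$ is orthogonal to every function of $X$, and in particular to $1$ and to each $W\in\cW$.

\begin{proof}[Proof of Proposition~\ref{prop:member}]
Write $f=f_{W,\sigma}$. By \eqref{eq:large}, $f\ge0$. Fix the $\dot A$'s and average over the $\dot B$'s. The term $W$ averages to zero because it contains some $\dot B_k$. So does $\sigma(X)R$, because $\dot B_{d_2}$ does not occur in $X$. The same holds with the roles exchanged, so $f$ is a density with uniform marginals. By orthogonality and \eqref{eq:parseval},
\[
2\,TV(\Pb_{W,\sigma},\Pb_0)\ge\Eb_0[(f-1)\sigma(X)R]=2\delta,
\qquad
E_W=\eta=r\sqrt{\eta^2+4\delta^2}=r\|\bE-\be\|_2 .
\]
These give the two conditions in \eqref{eq:class}.
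\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
By orthogonality,
\[
0\le\Eb_0[f_{W,\sigma}f_{W',\sigma'}]=1+\eta^2\,\I(W=W')+\frac{4\delta^2}{m}\sum_x\sigma(x)\sigma'(x).
\]
When $W,W',\sigma,\sigma'$ are drawn independently and uniformly, $W=W'$ has probability $1/K$. The $m$ products $\sigma(x)\sigma'(x)$ are independent fair signs, independent of $(W,W')$. Using $1+t\le e^t$ and then $\cosh t\le e^{t^2/2}$, we get
\begin{align*}
\Eb_0[L^2]=\avg_{W,\sigma,W',\sigma'}\big(\Eb_0[f_{W,\sigma}f_{W',\sigma'}]\big)^n
&\le\Big(1+\frac{e^{n\eta^2}}{K}\Big)\cosh^m\!\Big(\frac{4n\delta^2}{m}\Big)\\
&\le\Big(1+\frac{e^{n\eta^2}}{K}\Big)e^{8n^2\delta^4/m}.
\end{align*}
Finally, $K\ge2^{d-4}$, $\ n\eta^2=4cd/(1-r^2)\le8cd$, and $8n^2\delta^4/m=32c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Let $\Pb\in\cH$. Since its marginals are uniform, only cross interactions can give nonzero entries of $\bE-\be$. By \eqref{eq:class} and \eqref{eq:parseval}, some cross interaction $W$ has $|E_W|\ge2\delta r$. Its statistic $S_W$ has mean $nE_W$ and variance at most $n$. By Chebyshev's inequality and \eqref{eq:upper}, with probability at least $1-\epsilon$,
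\[
|S_W|/\sqrt n\ \ge\ 2\sqrt{cd}-\epsilon^{-1/2}\ \ge\ \sqrt{2\log(2^{d+1}/\alpha)} .
\]
On this event, \eqref{eq:hoeffding} bounds the $p$-value of $S_W$ by $\alpha2^{-d}\le\alpha/M$, so the Max BET rejects. If $c\ge1/2$, then \eqref{eq:upper} holds for large $d$ because $\log2<1$.

\emph{Part 2.} We have $\Eb_0[L]=1$ and $0\le T\le1$. By Proposition~\ref{prop:member} and the Cauchy--Schwarz inequality,
\[
\inf_{\Pb\in\cH}\Eb_{\Pb}[T]\le\Eb_0[TL]\le\alpha+\Eb_0|L-1|\le\alpha+\big(\Eb_0[L^2]-1\big)^{1/2}.
\]
Proposition~\ref{prop:moment} now gives \eqref{eq:lower}. The square root there tends to $0$ when $d\to\infty$ and $c\to0$.
\end{proof}

This completes the proof of Zhang's theorem. It remains to prove the additional result on the constant.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part 1 follows from \eqref{eq:upper} with $\alpha=\epsilon=d^{-1/2}$.

For part 2, let $\ell_W=\prod_{i=1}^n(1+\eta W(Z_i))$. Since $\log(1+t)\le t-t^2/2+t^3/3$ for $t>-1$,
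\[
\log\ell_W\le\eta S_W-n\eta^2/2+n\eta^3/3 .
\]
Under $\Pb_{W,\sigma}$, the variable $\eta S_W$ has mean $n\eta^2=(4c_0+o(1))d$ and variance at most $n\eta^2$. Also $\eta\to0$, $\log K\ge(d-4)\log2$, and $2c_0<\log2$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:trunc}
\max_{W,\sigma}\ \Pb_{W,\sigma}(\ell_W>K)\to0 .
\end{equation}

Define the truncated likelihood ratio
\[
\tilde L=\avg_{W,\sigma}\ \I(\ell_W\le K)\prod_{i=1}^nf_{W,\sigma}(Z_i),
\]
and expand $\Eb_0[\tilde L^2]$ as in the proof of Proposition~\ref{prop:moment}. For $W\ne W'$, drop the indicators. These terms contribute at most $e^{32c^2}$. For $W=W'$, use $\I(\ell_W\le K)\le K/\ell_W$, whose factor $K$ cancels the probability $1/K$ that $W=W'$. The terms linear in $R$ have mean zero, so
\[
0\le\Eb_0\Big[\frac{f_{W,\sigma}f_{W,\sigma'}}{1+\eta W}\Big]
=1+\frac{4\delta^2}{m}\sum_x\frac{\sigma(x)\sigma'(x)}{1+\eta W(x)} .
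\]
By the same two inequalities as before, the $n$th power of this expression has average at most $e^{32c^2/(1-\eta)^2}$ over $\sigma,\sigma'$. Hence $\Eb_0[\tilde L^2]=O(1)$. By Proposition~\ref{prop:member}, \eqref{eq:trunc} and the Cauchy--Schwarz inequality,
\[
\inf_{\Pb\in\cH}\Eb_{\Pb}[T]\le o(1)+\Eb_0[T\tilde L]\le o(1)+\big(\Eb_0[T]\,\Eb_0[\tilde L^2]\big)^{1/2}\to0 .\qedhere
\]
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Acharya, J., C. Daskalakis, and G. Kamath (2015). Optimal testing for properties of distributions. \emph{Advances in Neural Information Processing Systems} 28. arXiv:1507.05952.

Arias-Castro, E., E. J. Cand\`es, and Y. Plan (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. \emph{Annals of Statistics} 39, 2533--2556.

Bhattacharya, B. B. and R. Mukherjee (2021). Sparse uniformity testing. arXiv:2109.10481.

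Diakonikolas, I. and D. M. Kane (2016). A new approach for testing properties of discrete distributions. arXiv:1601.05557.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

Ingster, Yu. I. and I. A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Lee, D., K. Zhang, and M. R. Kosorok (2019). The binary expansion randomized ensemble test (BERET). arXiv:1912.03662.

Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory} 54, 4750--4755.

Zhang, K. (2019). BET on independence. \emph{Journal of the American Statistical Association} 114, 1620--1637. arXiv:1610.05246.

Zhang, K., W. Zhang, Z. Zhao, and W. Zhou (2021). BEAUTY powered BEAST. arXiv:2103.00674.

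\endgroup
\end{document}
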